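\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\dto}{\stackrel{d}{\to}}

\title[When high moments determine normality]{When high moments determine\\ multivariate asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the leading asymptotics of high moments, standard or factorial, force non-negative random vectors to be asymptotically normal. The moments of a normal vector do so, however close to singular its covariance matrix is, if and only if the cone of moment orders does not become flat after normalisation. For the quadratic moment formulae of Hitczenko and Wormald we find the necessary and sufficient side condition, and show that it holds automatically when the parameters are the true mean and covariance. As an illustration we obtain the exact range of joint asymptotic normality for occupancy counts of nearly full bins.
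\end{abstract}

\maketitle

\section{Introduction}

Gao and Wormald \cite{GW} showed that a central limit theorem (CLT) can be read off from the leading asymptotics of moments of growing order. Suppose that the factorial moments of non-negative random variables $X_n$ satisfy
\[
\E[X_n]_k\sim\mu_n^k\exp\Big(\frac{k^2(\sigma_n^2-\mu_n)}{2\mu_n^2}\Big)
\]
for $k$ of order $\mu_n/\sigma_n$. Then, under growth conditions that include $\mu_n=o(\sigma_n^3)$, the variables $(X_n-\mu_n)/\sigma_n$ are asymptotically standard normal. Recent uses of this criterion include \cite{BHJ2,H,JT}.

Multivariate versions were found independently by Hitczenko and Wormald \cite{HW} and by Berzunza Ojeda, Holmgren and Janson \cite[Theorem~A.1]{BHJ}. Let $X$ be a random vector in $[0,\infty)^r$, let $\mu\in(0,\infty)^r$, and let $\Sigma$ be symmetric and positive definite, all depending on $n$. Put
\[
Z=\Sigma^{-1/2}(X-\mu),\qquad \sigma_i^2=\Sigma_{ii},\qquad \tau_i^2=(\Sigma^{-1})_{ii},
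\]
and say that \emph{the CLT holds} if $Z\dto N(0,I)$. With $u=k/\mu$ (operations on vectors being coordinatewise) and $\mu=\E X$, the hypothesis in \cite{HW} is one of the formulae
\begin{align}
\E X^k&\sim\mu^k\exp\big(\tfrac12u'\Sigma u\big),\label{std}\\
\E[X]_k&\sim\mu^k\exp\big(\tfrac12u'(\Sigma-\diag\mu)u\big),\label{fac}
\end{align}
for the orders $k$ with $\Sigma^{1/2}u$ in a fixed box. Theorem~1 of \cite{HW} deduces the CLT from \eqref{std} when, for all $i$,
\begin{align}
\sigma_i&=o(\mu_i),\label{small}\\
\tau_i\sigma_i^2&=o(\mu_i).\label{curv}
\end{align}
Theorem~3 of \cite{HW} deduces it from \eqref{fac}, for integer vectors, if in addition $\mu_i\to\infty$,
\begin{equation}\label{cube}
\mu_i\tau_i^3\to0,
\end{equation}
and, over the same orders,
\begin{equation}\label{partial}
\E\prod_{i\in S}[X_i]_{k_i}=O\Big(\prod_{i\in S}[\mu_i]_{k_i}\Big)\quad\text{for all }S\subseteq\{1,\dots,r\}.
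\end{equation}
The theorem in \cite{BHJ} normalises each coordinate separately, so it does not resolve the directions of small variance when the correlation matrix is nearly singular. Theorem~3 of \cite{HW} was meant for that situation, but we shall see that \eqref{partial} excludes it.

Our aim is to find out which conditions are really needed. Condition \eqref{small} is necessary for the CLT, because $X_i\ge0$. A second restriction is implicit in the use of non-negative orders: the box must lie in the cone $\cK=\Sigma^{1/2}[0,\infty)^r$. Up to passing to subsequences, $\cK$ contains a fixed box exactly when
\begin{equation}\label{pos}
\text{there is a vector $a$ with $a_i\ge\tau_i$ for all $i$ and $a'\Sigma a=O(1)$.}
\end{equation}

Our main result (Theorems~\ref{t:std} and~\ref{t:fac}) is that \eqref{pos} is the only obstruction. We replace \eqref{std} and \eqref{fac} by an explicit formula for the moments of a normal vector, and assume only \eqref{small} and, for integer vectors, $\tau_i\to0$. These moments then force the CLT if and only if \eqref{pos} holds. When \eqref{pos} fails, even the asymptotics of the moments of all orders do not suffice.

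We also settle what the simpler formulae \eqref{std} and \eqref{fac} imply (Theorems~\ref{t:std2} and~\ref{t:quad}, Corollary~\ref{c:box}). Condition \eqref{partial} can always be deleted. Condition \eqref{cube} can be deleted if \eqref{fac} also holds for the lower orders, and not otherwise. Under \eqref{std}, or under \eqref{fac} with the lower orders included, \eqref{curv} is necessary and sufficient for the CLT, and it is automatic if $\mu$ and $\Sigma$ are the mean and covariance matrix of $X$. Finally, Theorem~\ref{t:log} gives a formula as simple as \eqref{fac} that remains valid when cubic and higher terms matter; the need for such an extension was noted at the end of \cite{HW}. In Section~\ref{s:app} we use it to extend the ranges $\la=o(N^{1/7})$ and $\la=o(N^{1/10})$ in the allocation problem of \cite{HW} to the optimal $\la=o(N^{1/3})$ and $\la=o(N^{1/4})$.

Throughout, $r$ is fixed, $n\to\infty$, and the subscript $n$ is suppressed. We do not assume that $\mu=\E X$. An \emph{order} is a vector of non-negative integers, $x^k=\prod_ix_i^{k_i}$, and $[x]_k=\prod_ix_i(x_i-1)\cdots(x_i-k_i+1)$. We write $e_i$ for the unit vectors and $s_i=\Sigma^{1/2}e_i$, so that $|s_i|=\sigma_i$. Since $\sigma_i\tau_i\ge1$, \eqref{curv} implies \eqref{small}. We pass to subsequences freely, and we prove uniform estimates by considering arbitrary sequences. As in \cite{GW,HW}, limits are identified by the fact that a finite measure is determined by its Laplace transform on any non-empty open set where the transform is finite (see also \cite{MRS}).

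A ball of centre $t$ and radius $\rho$ lies in $\cK$ if and only if $(\Sigma^{-1/2}t)_i\ge\rho\tau_i$ for all $i$. Hence \eqref{pos} holds if $\cK$ contains a fixed open ball $B$, and in that case
\begin{equation}\label{ball}
(\Sigma^{-1/2}t)_i\asymp\tau_i\qquad\text{uniformly for $t$ in compact subsets of $B$.}
\end{equation}
Conversely, under \eqref{pos} every subsequence has a further subsequence along which such a ball exists. Condition \eqref{pos} holds if $\sigma_i\tau_i=O(1)$ for all $i$; take $a=\tau$. It also holds if the off-diagonal entries of $\Sigma$ are non-positive, since then $\Sigma^{-1}$ has non-negative entries and we may take $a=\sum_j\Sigma^{-1}e_j/\tau_j$.

\section{Standard moments}\label{s:std}

The first theorem has a factorial counterpart with the same proof. We therefore carry a parameter $\kappa$, equal to $0$ for standard moments and to $1$ for factorial moments. Let
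\[
f_k(x)=\prod_{i=1}^r\prod_{0\le j<k_i}(x_i-\kappa j)_+ ,
\]
and, where $f_k(x)>0$, let
\[
\theta_i(k,x)=\sum_{0\le j<k_i}\frac1{x_i-\kappa j},\qquad h_i(k,x)=\sum_{0\le j<k_i}\frac1{(x_i-\kappa j)^2}.
\]
Put $x(z)=\mu+\Sigma^{1/2}z$ and $V_k(z)=\frac12|z|^2-\log f_k(x(z))$. The function $V_k$ is finite on an open convex set and tends to infinity at its boundary. Its gradient and Hessian are
\begin{equation}\label{deriv}
\nabla V_k(z)=z-\Sigma^{1/2}\theta(k,x(z)),\qquad A_k(z)=I+\sum_ih_i(k,x(z))\,s_is_i'.
\end{equation}
So it has a unique minimum point $z_k$. Define
\[
m(k)=\frac{e^{-V_k(z_k)}}{\sqrt{\det A_k(z_k)}}.
\]
This is Laplace's approximation to $\E f_k(x(G))$, where $G$ is a standard normal vector. For $\kappa=0$, the point $x=x(z_k)$ solves $x=\mu+\Sigma(k/x)$, and
\[
m(k)=x^k\exp\big(-\tfrac12(k/x)'\Sigma(k/x)\big)\det\big(I+\Sigma\diag(k/x^2)\big)^{-1/2}.
\]
Our hypothesis is that
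\begin{equation}\label{mom}
\E f_k(X)\sim m(k)\quad\text{uniformly for $|z_k|\le L$, for each fixed $L$.}
\end{equation}
It involves only orders with $k_i=O(\mu_i\tau_i)$, as we shall see. Let $Y=x(G)_+$ if $\kappa=0$, and $Y=\lfloor x(G)\rfloor_+$ if $\kappa=1$.

\begin{theorem}\label{t:std}
Let $\kappa=0$ and assume \eqref{small}. Then $Y$ satisfies \eqref{mom} and the CLT. Moreover:
\begin{enumerate}[(i)]
\item If \eqref{pos} holds, then the CLT holds for all non-negative random vectors $X$ satisfying \eqref{mom}.
\item If \eqref{pos} fails, then there are non-negative random vectors $X$ for which the CLT fails, although $\E f_k(X)\sim\E f_k(Y)$ uniformly over all orders $k$.
\end{enumerate}
\end{theorem}

We give the proof for both values of $\kappa$. Until it is complete we assume \eqref{small}, and for $\kappa=1$ we assume also that $\tau_i\to0$ and that $X$ has integer coordinates. The first of two lemmas locates the values of $X$ that contribute to a given moment. It controls the coordinates separately at first, and the directions of small variance afterwards.

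\begin{lemma}\label{l:loc}
Let $\xi_i\sim\mu_i$, $k_i\to\infty$ and $\kappa k_i=o(\mu_i)$ for all $i$. Put $y=X-\xi$ and $Q_l=f_l(X)/f_l(\xi)$. Suppose that $0<\E Q_k<\infty$, and let $\P_k$ be the probability measure with density $Q_k/\E Q_k$. Call an order $l$ \emph{tame} if $l\le2k$ and $\E Q_l=O(\E Q_k)$. If the $2r$ orders $k\pm\lfloor\sqrt{k_i}\rfloor e_i$ are tame, then the following hold under $\P_k$.
\begin{enumerate}[(i)]
\item $y_i=O_p(\mu_i/\sqrt{k_i})$, and $\log Q_l=\theta(l,\xi)\cdot y+O_p(1)$ for $l\le2k$.
\item If $l$ is tame, then $(\theta(l,\xi)-\theta(k,\xi))\cdot y$ is bounded above in probability.
\item Let $L,\delta>0$ be constants. Suppose that $k_i\ge\mu_i\tau_i/L$ for all $i$, and that every $l$ with $k/2\le l\le2k$ and $|\Sigma^{1/2}(\theta(l,\xi)-\theta(k,\xi))|\le\delta$ is tame. Then $\Sigma^{-1/2}y=O_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R$, and put $d=\lfloor\sqrt{k_i}\rfloor$ and $\rho=R/\sqrt{k_i}$. The factors $(X_i-\kappa j)_+/(\xi_i-\kappa j)$ are all at least $1+\rho$ if $y_i\ge\rho\xi_i$, and all at most $1-\rho$ if $y_i\le-\rho\xi_i$. Hence
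\[
Q_k\le(1+\rho)^{-d}\,(Q_{k+de_i}+Q_{k-de_i})\qquad\text{when }|y_i|\ge\rho\xi_i.
\]
Since $(1+\rho)^{-d}\to e^{-R}$, taking expectations gives the first claim in (i). For the second, expand the logarithm of each factor: for $l\le2k$ and $y_i=o(\mu_i)$,
\begin{equation}\label{expand}
\log Q_l=\theta(l,\xi)\cdot y-\big(\tfrac12+o(1)\big)\sum_i\frac{l_iy_i^2}{\mu_i^2}.
\end{equation}
The mean of $Q_l/Q_k$ under $\P_k$ is at most $\E Q_l/\E Q_k$, so (ii) follows from (i) and Markov's inequality.

For (iii), let $\delta'=\min(\delta/2,1/(4L))$. As $l_i$ runs from $0$ to $2k_i$, the number $\theta_i(l,\xi)$ increases in steps asymptotic to $1/\mu_i$. For each $j$ and each sign we can thus find $l$ with $|l-k|\le k/2$ coordinatewise and
\[
\theta_i(l,\xi)-\theta_i(k,\xi)=\pm\delta'(\Sigma^{-1/2}e_j)_i+O(1/\mu_i).
\]
By \eqref{small}, $\Sigma^{1/2}(\theta(l,\xi)-\theta(k,\xi))\to\pm\delta'e_j$, so these $2r$ orders are tame. For large $n$, the largest of the corresponding quantities in (ii) is at least $\delta'|\Sigma^{-1/2}y|/(2\sqrt r)$.
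\end{proof}

Let $\pi_k$ be the probability measure with density proportional to $e^{-V_k}$.

\begin{lemma}\label{l:lap}
\begin{enumerate}[(i)]
\item Suppose that $z=O(1)$, that $\kappa k_i=o(\mu_i)$ for all $i$, and that $g=\nabla V_k(z)$ satisfies $g'A_k(z)^{-1}g=O(1)$. Then $z_k=O(1)$ and $m(k)\asymp e^{-V_k(z)}/\sqrt{\det A_k(z)}$.
\item For every $k$ we have $\int\exp(\frac14|z-z_k|^2)\,d\pi_k(z)\le2^r$.
\item If $z_k=O(1)$, then $k_i=O(\mu_i\tau_i)$ and $\E f_k(x(G))\sim m(k)$, and the total variation distance between $\pi_k$ and $N(z_k,A_k(z_k)^{-1})$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa k_i=o(\mu_i)$, then $x_i(z)-\kappa j\sim\mu_i$ uniformly for $j<k_i$ and bounded $z$. So the Hessians at any two points of a bounded set agree, as quadratic forms, up to a factor $1+o(1)$. Write $\|w\|^2=w'A_k(z)w$, which is at least $|w|^2$. For bounded $z$ and $\|w\|$ we obtain
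\begin{equation}\label{taylor}
V_k(z+w)=V_k(z)+g\cdot w+\tfrac12\|w\|^2+o(1).
\end{equation}
In (i) we have $|g\cdot w|\le K\|w\|$ for a constant $K$. Thus $V_k(z+w)>V_k(z)$ when $\|w\|=3K+1$. By convexity $\|z_k-z\|<3K+1$, and (i) follows from \eqref{taylor}.

Next, convexity gives $V_k(\frac12(z+z_k))\le V_k(z)-\frac12(V_k(z)-V_k(z_k))$. Integrating, we get
\begin{equation}\label{half}
\int\exp\big(\tfrac12(V_k(z)-V_k(z_k))\big)\,d\pi_k(z)\le2^r.
\end{equation}
This proves (ii), since $V_k(z)-V_k(z_k)\ge\frac12|z-z_k|^2$.

In (iii), \eqref{deriv} shows that $k_i/x_i(z_k)\le\theta_i(k,x(z_k))=(\Sigma^{-1/2}z_k)_i=O(\tau_i)$. In particular $\kappa k_i=o(\mu_i)$, so \eqref{taylor} holds with $z=z_k$ and $g=0$. By convexity and \eqref{half}, the set $\|w\|>R$ has $\pi_k$-measure at most $2^re^{-R^2/4}+o(1)$. Both remaining assertions follow, because $\E f_k(x(G))=(2\pi)^{-r/2}\int e^{-V_k}$.
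\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:std}]
The CLT for $Y$ is clear from the assumptions. Let $\mathbf 1$ be the all-ones vector and $b=\kappa\Sigma^{-1/2}\mathbf 1$, so that $b\to0$. We have $f_k(x(G-b))\le f_k(Y)\le f_k(x(G))$. By Jensen's inequality and Lemma~\ref{l:lap}(ii),
\begin{equation}\label{round}
1\ge\frac{\E f_k(Y)}{\E f_k(x(G))}\ge\int e^{-b\cdot z-|b|^2/2}\,d\pi_k(z)\ge\exp\big(-o(1)(1+|z_k|)\big)
\end{equation}
uniformly in $k$. By Lemma~\ref{l:lap}(iii), $Y$ satisfies \eqref{mom}.

(i) The idea is to write the moment generating function as a positive combination of moments. We may assume that $\cK$ contains a fixed open ball $B$. Fix $t\in B$ and put $a=\Sigma^{-1/2}t$. Let $p=a$ if $\kappa=0$, and $p=1-e^{-a}$ if $\kappa=1$. By \eqref{ball}, $p_i\asymp\tau_i$. For a possible value $x=x(z)$ of $X$, let $K_x$ have independent coordinates, which are Poisson with means $x_ip_i$ if $\kappa=0$, and binomial with parameters $x_i,p_i$ if $\kappa=1$. Then
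\begin{equation}\label{thin}
c_kf_k(x)=e^{t\cdot z}\,\P(K_x=k),\qquad\text{where}\quad c_k=e^{-a\cdot\mu}\prod_i\frac1{k_i!}\Big(\frac{p_i}{1-\kappa p_i}\Big)^{k_i}.
\end{equation}
Let $\cW_L$ be the set of orders with $|z_k|\le L$ and $k_i\ge\mu_i\tau_i/L$ for all $i$. Note that $\mu_i\tau_i\ge\mu_i/\sigma_i\to\infty$.

We first claim that, given $R$ and $\eps$, there is an $L$ such that for large $n$
\begin{equation}\label{claim1}
\P(K_{x(z)}\in\cW_L)\ge1-\eps\qquad\text{whenever }|z|\le R.
\end{equation}
By Chebyshev's inequality it is enough to show that $z_k=O(1)$ when $k_i=x_ip_i+O(\sqrt{\mu_i\tau_i})$. For such $k$ we have $h_i(k,x)\asymp\tau_i/\mu_i$ and $\theta_i(k,x)=a_i+O(\sqrt{\tau_i/\mu_i})$. For $\kappa=1$ the latter estimate uses
\begin{equation}\label{harm}
\theta_i(k,x)=-\log(1-k_i/x_i)+O(k_i/x_i^2).
\end{equation}
Hence $\nabla V_k(z)=z-t+\sum_iO(\sqrt{h_i})\,s_i$. By \eqref{deriv}, $A_k(z)$ dominates both $I$ and $h_is_is_i'$, so that $h_is_i'A_k(z)^{-1}s_i\le1$. Lemma~\ref{l:lap}(i) now gives $z_k=O(1)$.

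Our second claim is that if $X$ satisfies \eqref{mom}, then given $L$ and $\eps$ there is an $R'$ such that for large $n$
\begin{equation}\label{claim2}
\E\big[f_k(X);\,|Z|\le R'\big]\ge(1-\eps)\,\E f_k(X)\qquad\text{for all }k\in\cW_L.
\end{equation}
Take any sequence $k\in\cW_L$, and let $\xi=x(z_k)$. For $k/2\le l\le2k$, the forms $A_l(z_k)$ and $A_k(z_k)$ agree up to constant factors, and
\[
g:=\nabla V_l(z_k)=-\Sigma^{1/2}\big(\theta(l,\xi)-\theta(k,\xi)\big).
\]
If $g'A_k(z_k)^{-1}g=O(1)$, then Lemma~\ref{l:lap}(i) shows that $z_l=O(1)$ and $m(l)/f_l(\xi)\asymp m(k)/f_k(\xi)$, so $l$ is tame by \eqref{mom}. This applies when $|g|\le1$. It also applies to $l=k\pm\lfloor\sqrt{k_i}\rfloor e_i$, for which $g=O(\sqrt{h_i(k,\xi)})\,s_i$. By Lemma~\ref{l:loc}(iii), $Z-z_k=O_p(1)$ under $\P_k$, which proves \eqref{claim2}.

Now let $X$ and $\tilde X$ both satisfy \eqref{mom}, and suppose that the laws of $Z$ and $\tilde Z$ converge vaguely to $\nu$ and $\tilde\nu$. Given $R$ and $\eps$, choose $L$ for \eqref{claim1}, and then $R'$ so that \eqref{claim2} holds for $\tilde X$. By \eqref{thin},
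\begin{align*}
(1-\eps)\,\E\big[e^{t\cdot Z};|Z|\le R\big]&\le\sum_{k\in\cW_L}c_k\E f_k(X)\sim\sum_{k\in\cW_L}c_k\E f_k(\tilde X)\\
&\le(1-\eps)^{-1}\,\E\big[e^{t\cdot\tilde Z};|\tilde Z|\le R'\big].
\end{align*}
It follows that $\int e^{t\cdot z}d\nu\le\int e^{t\cdot z}d\tilde\nu$, and by symmetry equality holds. Taking $\tilde X=Y$, we see that every vague limit $\nu$ has Laplace transform $e^{|t|^2/2}$ on $B$. Thus $\nu=N(0,I)$.

(ii) Along some subsequence, the inradius of the convex set $\cK\cap\{|t|\le1\}$ tends to $0$. By Blaschke's selection theorem we may assume that these sets converge. The limit contains $0$ and has empty interior, so it is orthogonal to a fixed unit vector $v$. Therefore
\begin{equation}\label{flat}
v\cdot t=o(|t|)\qquad\text{uniformly for }t\in\cK.
\end{equation}
Let $\psi(z)=(v\cdot z)(1-|z|)_+$, and let $\tilde G$ have density $1+\psi$ with respect to the law of $G$. Along the subsequence, define $X$ from $\tilde G$ in the same way as $Y$ was defined from $G$; for other $n$ put $X=Y$. Then $Z\dto\tilde G$ along the subsequence, so the CLT fails. It remains to show, for any sequence of orders, that
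\[
\E f_k(X)-\E f_k(Y)=\E\big[f_k(Y)\psi(G)\big]=o(\E f_k(Y)).
\]
If $|z_k|\to\infty$, this follows from \eqref{round}, since $\pi_k(|z|\le1)\le2^r\exp(-\frac14(|z_k|-1)^2)$ by Lemma~\ref{l:lap}(ii).

If $z_k=O(1)$, then \eqref{round} reduces the claim to $\int\psi\,d\pi_k\to0$. Let $w=A_k(z_k)^{-1}v$, so that $|w|\le1$. With $\theta_i$ and $h_i$ evaluated at $(k,x(z_k))$, \eqref{deriv} gives
\[
z_k=\sum_i\theta_is_i,\qquad z_k+v-w=\sum_i\big(\theta_i+h_i\,s_i\cdot w\big)s_i.
\]
Since $h_i=O(\theta_i/\mu_i)$ and $s_i\cdot w=o(\mu_i)$, both of these bounded vectors lie in $\cK$ for large $n$. By \eqref{flat}, $v\cdot z_k\to0$ and $v\cdot w\to1$, whence $w\to v$. By Lemma~\ref{l:lap}(iii), every limit of $\pi_k$ is thus a normal law whose mean is orthogonal to $v$ and whose covariance matrix has $v$ as an eigenvector. Such a law is invariant under reflection in $v^\perp$, while $\psi$ changes sign. Hence $\int\psi\,d\pi_k\to0$.
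\end{proof}

Condition \eqref{curv} is therefore not a limitation of the method of high moments. The next theorem shows that it is the exact limitation of the formula \eqref{std}. Its sufficiency is Theorem~1 of \cite{HW}, and the first paragraph of the proof follows the argument given there.

\begin{theorem}\label{t:std2}
Assume \eqref{small}, let $B\subset\cK$ be a fixed open ball, and suppose that \eqref{std} holds uniformly for $\Sigma^{1/2}u\in B$. Then the CLT holds if and only if \eqref{curv} holds for all $i$. Both hold if $\mu$ and $\Sigma$ are the mean and covariance matrix of $X$.
\end{theorem}

\begin{proof}
On the event that all $X_i>0$, let $\zeta=\Sigma^{-1/2}(\mu\log(X/\mu))$. By \eqref{small} and \eqref{ball}, each $t\in B$ is a limit of points $t_k=\Sigma^{1/2}(k/\mu)$ with all $k_i\ge1$. The variable $(X/\mu)^k$ equals $e^{t_k\cdot\zeta}$ on that event and vanishes off it. Comparison with orders $l$ for which $t_l\to t\pm\delta e_j\in B$ shows that the region $|\zeta|>R$ contributes $O(e^{-\delta R/(2\sqrt r)})$ to its mean. So every vague limit of the laws of $\zeta$ has Laplace transform $e^{|t|^2/2}$ on $B$. Hence the event has probability $1-o(1)$, and $\zeta\dto N(0,I)$. As $X_i=\mu_i\exp(s_i\cdot\zeta/\mu_i)$, we obtain
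\[
Z-\zeta=\Sigma^{-1/2}\Delta,\qquad 0\le\Delta_i=\big(\tfrac12+o_p(1)\big)(s_i\cdot\zeta)^2/\mu_i.
\]
Under \eqref{curv} this is $o_p(1)$, and the CLT holds.

Conversely, suppose that the CLT holds, or that $Z$ has mean $0$ and covariance $I$. Fix $t\in B$ and let $a=\Sigma^{-1/2}t$. In both cases $(t\cdot Z,t\cdot\zeta)$ is tight, and any limit $(U,U')$ satisfies $U\ge U'$ and $\E U=\E U'=0$. Thus $U=U'$, and so $a_i\Delta_i=o_p(1)$ for each $i$. Since $a_i\asymp\tau_i$ and $s_i\cdot\zeta/\sigma_i\dto N(0,1)$, this gives \eqref{curv}.
\end{proof}

\section{Factorial moments}

From now on $\kappa=1$ and $X$ has non-negative integer coordinates, so that $f_k(X)=[X]_k$. The proof of Theorem~\ref{t:std} has already established the following.

\begin{theorem}\label{t:fac}
Assume \eqref{small} and that $\tau_i\to0$ for all $i$. If \eqref{pos} holds, then \eqref{mom} implies the CLT. If \eqref{pos} fails, then there are non-negative integer vectors $X$ that satisfy \eqref{mom}, and indeed $\E[X]_k\sim\E[Y]_k$ uniformly over all orders, for which the CLT fails.
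\end{theorem}

The assumption $\tau_i\to0$ says that the smallest eigenvalue of $\Sigma$ tends to infinity, so that rounding to the lattice is harmless. It follows from \eqref{cube} and $\mu_i\to\infty$. If, as often in combinatorics, $\sigma_i^2=O(\mu_i)$, then it implies \eqref{curv}. Under \eqref{curv} a much simpler formula than $m(k)$ can be used, a single ball of orders is enough, and the limit need not be normal. For orders $k<\mu$ put
\[
Q_k=\frac{[X]_k}{[\mu]_k},\qquad t(k)=-\Sigma^{1/2}\log(1-k/\mu).
\]

\begin{theorem}\label{t:log}
Assume \eqref{curv} and $\tau_i\to0$ for all $i$. Let $B\subset\cK$ be a fixed open ball, and suppose that $\E Q_k=O(1)$ uniformly for $t(k)\in B$. Then $Z$ converges in distribution to a probability law $\nu$ if and only if
\begin{equation}\label{limit}
\E Q_k\to\int e^{t\cdot z}\,d\nu(z)\qquad\text{whenever }t(k)\to t\in B.
\end{equation}
In particular, the CLT holds if $\E[X]_k\sim[\mu]_k\exp(\frac12|t(k)|^2)$ uniformly for $t(k)\in B$.
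\end{theorem}

\begin{proof}
By \eqref{small}, every $t\in B$ is a limit of points $t(k)$. It therefore suffices to prove that \eqref{limit} holds whenever the laws of $Z$ converge \emph{vaguely} to a measure $\nu$.

Let $t(k)\to t\in B$. By \eqref{ball}, $k_i\asymp\mu_i\tau_i$, so $k_i\to\infty$ and $k_i=o(\mu_i)$. By \eqref{harm}, $\Sigma^{1/2}\theta(l,\mu)=t(l)+o(1)$ for $l\le2k$. By \eqref{expand} and \eqref{curv}, $\log Q_k=t\cdot Z+o(1)$ uniformly for bounded $Z$. It remains to show that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\E[Q_k;|Z|>R]=0.
\]
For this we may assume that $\E Q_k$ is bounded away from $0$. Take $\xi=\mu$ in Lemma~\ref{l:loc}. Every $l\le2k$ with $t(l)\in B$ is tame. This includes the orders in part (iii) of the lemma when $\delta$ is small. It also includes $l=k\pm\lfloor\sqrt{k_i}\rfloor e_i$, for which $t(l)-t(k)=O(\sigma_i\sqrt{k_i}/\mu_i)=o(1)$ by \eqref{curv}. Thus $Z=O_p(1)$ under $\P_k$, as required.
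\end{proof}

To compare this with \eqref{fac}, expand $\log[\mu]_k$. If $\mu_i\to\infty$ and $k_i=O(\mu_i^{2/3})$ for all $i$, then \eqref{fac} is equivalent to
\begin{equation}\label{convert}
\E Q_k\sim\exp\Big(\frac12u'\Sigma u+\frac16\sum_i\mu_iu_i^3\Big).
\end{equation}

\begin{corollary}\label{c:box}
Assume $\mu_i\to\infty$, \eqref{curv} and \eqref{cube} for all $i$. If \eqref{fac} holds uniformly for $\Sigma^{1/2}u$ in a fixed open ball $B\subset\cK$, then the CLT holds.
\end{corollary}

\begin{proof}
For $u_i=O(\tau_i)$, the cubic term in \eqref{convert} tends to $0$. Also $t(k)-\Sigma^{1/2}u=O(\sum_i\sigma_i\tau_i^2)$, which tends to $0$ because $(\sigma_i\tau_i^2)^2=(\tau_i\sigma_i^2/\mu_i)(\mu_i\tau_i^3)$. Apply Theorem~\ref{t:log} to a smaller ball.
\end{proof}

This is Theorem~3 of \cite{HW} without the hypothesis \eqref{partial}. To see how restrictive that hypothesis is, suppose that it holds together with the CLT. Taking $S=\{i\}$ and $k_i\asymp\mu_i\tau_i$, we get
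\[
O(1)=\frac{\E[X_i]_{k_i}}{[\mu_i]_{k_i}}\ge\P(X_i\ge\mu_i+\sigma_i)\Big(1+\frac{\sigma_i}{\mu_i}\Big)^{k_i}\ge c\,e^{c\sigma_i\tau_i}
\]
for a constant $c>0$. But $(\sigma_i\tau_i)^2$ is the $i$th diagonal entry of the inverse of the correlation matrix of $\Sigma$. So \eqref{partial} keeps that matrix away from singularity.

The next theorem deals with the other two side conditions.

\begin{theorem}\label{t:quad}
Assume \eqref{small} and $\mu_i\to\infty$ for all $i$. Suppose that, for some constant $c>0$, \eqref{fac} holds uniformly for all orders with $u'\Sigma u\le c^2$.
\begin{enumerate}[(i)]
\item Let $a\ge0$ satisfy $a'\Sigma a=1$. Then $a\cdot(X-\mu)\dto N(0,1)$ if and only if $\sum_ia_i\sigma_i^2/\mu_i\to0$, and in that case $\sum_i\mu_ia_i^3\to0$.
\item Under \eqref{pos}, the CLT holds if and only if \eqref{curv} holds for all $i$, and in that case \eqref{cube} holds.
\end{enumerate}
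If $\mu$ and $\Sigma$ are the mean and covariance matrix of $X$, then the equivalent conditions in (i) hold, and under \eqref{pos} so do those in (ii).
\end{theorem}

\begin{proof}
We use an elementary case of Marcinkiewicz's theorem \cite{M}; that theorem was applied to limit laws in a similar spirit by Janson \cite{J}. If a finite measure on $\mathbb R$ has Laplace transform $\exp(vt^2/2+\gamma t^3/6)$ on an open interval, then $\gamma=0$ and the measure is $N(0,v)$. Indeed, the Taylor series at a point of the interval converges everywhere. Summing its even terms by monotone convergence shows that the transform is finite on $\mathbb R$. The formula then holds on $\mathbb R$, and log-convexity forces $\gamma=0$.

We begin with a single coordinate. Let $\hat\sigma=\max(\sigma_i,\mu_i^{1/3})$, and assume that $\sigma_i^2/\hat\sigma^2\to v$ and $\mu_i/\hat\sigma^3\to\gamma$, so that $\max(v,\gamma)=1$. Apply the statement proved in Theorem~\ref{t:log} to $X_i$, with $\hat\sigma^2$ in place of $\Sigma$ and $B=(c/4,c/2)$. By \eqref{convert}, every vague limit of the laws of $(X_i-\mu_i)/\hat\sigma$ has Laplace transform $\exp(vt^2/2+\gamma t^3/6)$ on $B$. Thus $\gamma=0$ and $v=1$. Writing $y=X-\mu$, we conclude that
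\begin{equation}\label{marg}
y_i/\sigma_i\dto N(0,1)\qquad\text{for each }i.
\end{equation}

Now let $a$ be as in (i). We shrink $a$ until the error terms are bounded. Put
\[
\beta=\sum_i\frac{a_i\sigma_i^2}{\mu_i},\qquad\gamma=\sum_i\mu_ia_i^3,\qquad\omega=\min(1,\beta^{-1},\gamma^{-1/3}),\qquad b=\omega a.
\]
We may assume that $(\omega,\omega\beta,\omega^3\gamma)\to(\omega_0,\beta_0,\gamma_0)$, where $\max(\omega_0,\beta_0,\gamma_0)=1$, and that each $\mu_ib_i$ is bounded or tends to infinity. Note that
\begin{equation}\label{bsize}
b_i\le\mu_i^{-1/3}\to0,\qquad\sigma_ib_i^2\le(\omega\beta\cdot\omega^3\gamma)^{1/2}\le1.
\end{equation}
Fix $\alpha\in(0,1)$ with $2\alpha+\sqrt\alpha<c$. Let $k_i=\lfloor\alpha\mu_ib_i\rfloor$ if $\mu_ib_i\to\infty$, and $k_i=0$ otherwise. Then $u_i=\alpha b_i+O(1/\mu_i)$, and \eqref{convert} gives
\[
\E Q_k\to\exp(\alpha^2\omega_0^2/2+\alpha^3\gamma_0/6).
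\]

We claim that $Q_k$ is uniformly integrable. Apply Lemma~\ref{l:loc}, with $\xi=\mu$, to the coordinates for which $k_i\to\infty$; if there are none, then $Q_k=1$. Since $\sigma_i\sqrt{k_i}/\mu_i\le\sqrt\alpha$, the formula \eqref{convert} applies to $2k$ and to $k\pm\lfloor\sqrt{k_i}\rfloor e_i$, and shows that they are tame. We have $\theta_i(2k,\mu)-2\theta_i(k,\mu)=O(k_i^2/\mu_i^2)$, and under $\P_k$ we have $k_i^2y_i/\mu_i^2=O_p(k_i^{3/2}/\mu_i)=O_p(1)$. Parts (i) and (ii) of the lemma now give that
\[
\log Q_k=\big(\theta(2k,\mu)-\theta(k,\mu)\big)\cdot y+O_p(1)
\]
is bounded above in probability under $\P_k$. This is the claim.

By \eqref{harm}, $\theta_i(k,\mu)=\alpha b_i+\frac12\alpha^2b_i^2+O(b_i^3+1/\mu_i)$. So \eqref{expand}, \eqref{marg} and \eqref{bsize} show that, under the original measure,
\[
\log Q_k=\alpha\,b\cdot y+\alpha^2\sum_i\frac{b_i^2y_i}2-\alpha\sum_i\frac{b_iy_i^2}{2\mu_i}+o_p(1).
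\]
The two sums are tight, and $b\cdot y$ is bounded above in probability because $\E Q_k=O(1)$. We may thus assume that $b\cdot y$ and the two sums converge jointly to $(U_1,U_2,U_3)$, where $U_1\in[-\infty,\infty)$. By \eqref{marg}, $U_2$ has all exponential moments, $U_3\ge0$ and $\E U_3=\beta_0/2$. Uniform integrability yields
\begin{equation}\label{key}
\E\exp(\alpha U_1+\alpha^2U_2-\alpha U_3)=\exp(\alpha^2\omega_0^2/2+\alpha^3\gamma_0/6)
\end{equation}
for all small $\alpha>0$.

If $\beta_0=0$, then $U_3=0$, and $U_2=0$ by \eqref{bsize}. The first paragraph gives $\gamma_0=0$. Hence $\omega_0=1$, $U_1$ is standard normal, $\beta\to0$ and $\gamma\to0$. This case certainly occurs if $\beta\to0$.

It remains to show that $\beta_0=0$ if $a\cdot y\dto N(0,1)$, or if $\mu$ and $\Sigma$ are the mean and covariance matrix. In both cases $U_1$ is finite and $\E U_1=0$. The exponent on the left of \eqref{key} is at most $\alpha T$, where $T=U_1-U_3+|U_2|$. By \eqref{key} and the Cauchy--Schwarz inequality, $\E e^{\alpha T}<\infty$ for small $\alpha$, and $(e^{\alpha T}-1)/\alpha$ is increasing in $\alpha$. Subtract $1$ from both sides of \eqref{key}, divide by $\alpha$ and let $\alpha\downarrow0$. The reverse Fatou lemma gives $0\le\E(U_1-U_3)=-\beta_0/2$, as required.

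For (ii), we may assume that $\cK$ contains a fixed open ball $B$. For $t\in B$ apply (i) to $a=\Sigma^{-1/2}t/|t|$, which has $a_i\asymp\tau_i$. We find that \eqref{curv} is equivalent to $t\cdot Z\dto N(0,|t|^2)$, and that it implies \eqref{cube}. If this convergence holds for all $t\in B$, then $Z$ is tight and every limit has Laplace transform $e^{|t|^2/2}$ on $B$, so the CLT holds.
\end{proof}

Two examples show that the hypotheses which remain cannot be deleted.

First, \eqref{curv} can fail in Theorem~\ref{t:quad} even when $\mu=\E X$. Let $\xi$ be normal with mean $0$ and variance $v=n^{-1/3}$. Given $\xi$, take two independent Poisson variables with means $ne^{\xi}$ and $ne^{-\xi}$. Multiply this pair by an independent indicator of mean $e^{-v/2}$ to obtain $X$. For $k\ne0$,
\[
\E[X]_k=e^{-v/2}\,n^{k_1+k_2}\exp\big(v(k_1-k_2)^2/2\big).
\]
So \eqref{fac} holds uniformly for all orders, with $\mu=(n,n)=\E X$ and $\Sigma=nI+n^2v(e_1-e_2)(e_1-e_2)'$. Here $\sigma_i^2\sim n^{5/3}$ and $\tau_i^2\sim1/(2n)$. Thus \eqref{small}, \eqref{cube} and \eqref{pos} hold, but \eqref{curv} fails, and so does the CLT.

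Second, \eqref{cube} cannot be deleted from Corollary~\ref{c:box}. Let $r=1$ and $B=(1,2)$. The Airy function is bounded on $\mathbb R$, is positive with integral $1/3$ on $(0,\infty)$, and satisfies $\int_{\mathbb R}e^{sz}\mathrm{Ai}(z)\,dz=e^{s^3/3}$ for $s>0$ \cite[Chapter~9]{NIST}. Let $T$ be independent of $G$, with density $\mathrm{Ai}$ on $(0,\infty)$ and its remaining mass at $0$. Then $\E e^{sT}=e^{s^3/3}+O(1)$ for $s\ge1$. Hence $Z_M=G+(M/2)^{1/3}T$ satisfies
\[
\E e^{tZ_M}\sim\exp(t^2/2+Mt^3/6)\qquad\text{as }M\to\infty,
\]
uniformly for $t\in B$. Put $\mu=M\sigma^3$ and $X=\lfloor\mu+\sigma Z_M\rfloor_+$. For fixed $M$, as $\sigma\to\infty$ and $\sigma k/\mu\to t$, we have $\E Q_k\to\E e^{tZ_M}$ by \eqref{expand} and dominated convergence. If $M\to\infty$ sufficiently slowly, then \eqref{convert}, and so \eqref{fac}, holds uniformly on $B$, and \eqref{curv} holds. Yet $Z$ is not tight.

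\section{An application}\label{s:app}

We return to the example of \cite{HW}. Fix $C\ge2$, and choose uniformly at random a placement of $n$ labelled balls in $N$ labelled bins with at most $C$ balls per bin, where $(C-1)N\le n<CN$. Let $X_j$ be the number of bins holding exactly $C-j$ balls, and let $D=CN-n$. Define $W$ by
\[
\P(W=j)=p_j\propto\frac{\la^{C-j}}{(C-j)!}\qquad(0\le j\le C),
\]
where $\la$ is chosen so that $\E W=D/N$. The numbers of free places in the bins are distributed as $N$ independent copies of $W$ conditioned to have sum $D$. Since $\la\ge C-\E W\ge1$, we have
\[
\mu_j:=Np_j\asymp N\la^{-j},\qquad\E W\asymp\var W\asymp1/\la.
\]

Let $J$ be a fixed non-empty proper subset of $\{1,\dots,C\}$. Take $X=(X_j)_{j\in J}$, $\mu=(\mu_j)_{j\in J}$ and
\[
\Sigma_{ij}=\mu_i\delta_{ij}-\frac{\mu_i\mu_j}N\Big(1+\frac{(i-\E W)(j-\E W)}{\var W}\Big)\qquad(i,j\in J).
\]
With the convention that $\theta_j=0$ for $j\notin J$, least squares regression on $W$ gives
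\begin{equation}\label{ls}
\theta'\Sigma\theta=\min_{\alpha,\eta}\sum_{j=0}^C\mu_j(\theta_j+\alpha+\eta j)^2.
\end{equation}
Let $j_0$ be the least positive integer outside $J$, and let $q=\max(J\cup\{j_0\})$.

\begin{lemma}\label{l:bins}
Suppose that $\mu_q\to\infty$ and $k_j=o(\mu_j)$ for $j\in J$, and let $\theta=-\log(1-k/\mu)$. Then
\[
\log\frac{\E[X]_k}{[\mu]_k}=\big(\tfrac12+o(1)\big)\,\theta'\Sigma\theta+o(1).
\]
\end{lemma}

\begin{proof}
Let $s=\sum k_j$ and $d=\sum jk_j$, and let $S_N$ denote a sum of $N$ independent copies of $W$. As in \cite{HW}, counting ordered choices of bins gives
\[
\E[X]_k=[N]_s\prod_{j\in J}p_j^{k_j}\cdot\frac{\P(S_{N-s}=D-d)}{\P(S_N=D)}.
\]
Put $\Lambda(\eta)=\log\E e^{\eta W}$, and choose $\eta$ and $\alpha$ so that $(N-s)\Lambda'(\eta)=D-d$ and $e^{\alpha+\Lambda(\eta)}=1-s/N$. We have $s=o(N)$ and $d=o(D)$, and $\Lambda'\asymp\Lambda''\asymp1/\la$ on $[-1,1]$. Hence $\eta\to0$ and $\alpha\to0$.

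The law of $W$ tilted by $e^{\eta W}$ is log-concave, and its variance is asymptotic to $\var W$. Also $N\var W\asymp\mu_1\to\infty$, so sums of these bounded variables are asymptotically normal. An asymptotically normal sequence of log-concave laws on $\mathbb Z$, with variances tending to infinity, satisfies the local limit theorem \cite[Lemma~2]{B}. Applying this to the tilted and untilted sums at their means, we get
\[
\frac{\P(S_{N-s}=D-d)}{\P(S_N=D)}\sim\exp\big((N-s)\Lambda(\eta)-\eta(D-d)\big).
\]
The choice of $\alpha$ and $\eta$ says that
\begin{equation}\label{crit}
\sum_{j=0}^C\mu_je^{\alpha+\eta j}=N-s=\sum_{j=0}^C\mu_je^{-\theta_j},\qquad
\sum_{j=0}^Cj\mu_je^{\alpha+\eta j}=D-d=\sum_{j=0}^Cj\mu_je^{-\theta_j}.
\end{equation}
For $l=o(x)$ we have $\log[x]_l=l\log x-l-(x-l)\log(1-l/x)+o(1)$. Using this for $[N]_s$ and for each $[\mu_j]_{k_j}$, we obtain
\[
\log\frac{\E[X]_k}{[\mu]_k}=-\sum_{j=0}^C\mu_je^{-\theta_j}(\theta_j+\alpha+\eta j)+o(1)=F(\alpha,\eta)+o(1),
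\]
where
\[
F(\alpha,\eta)=\sum_{j=0}^C\mu_je^{-\theta_j}\,\Psi(\theta_j+\alpha+\eta j),\qquad\Psi(x)=e^x-1-x.
\]
By \eqref{crit}, our $(\alpha,\eta)$ is the minimum point of the convex function $F$. The minimum point in \eqref{ls} also tends to $0$, as one sees by comparing the terms $j=0,1$ with the value $O(\mu_1|\theta|^2)$ at the origin. At both points, each term of $F$ is $\frac12+o(1)$ times the corresponding term in \eqref{ls}. The two minima are therefore in that ratio.
\end{proof}

\begin{theorem}\label{t:bins}
The CLT holds for $(X_j)_{j\in J}$, with these $\mu$ and $\Sigma$, if and only if $\la=o(N^{1/q})$.
\end{theorem}

\begin{proof}
The condition says that $\mu_q\to\infty$. Keeping only the terms $j\in J\cup\{0,j_0\}$ in \eqref{ls} shows that $\theta'\Sigma\theta\ge c\mu_q|\theta|^2$ for a constant $c>0$. Hence $\tau_j=O(\mu_q^{-1/2})$. Also $\sigma_j^2\le\mu_j$, and the off-diagonal entries of $\Sigma$ are negative because $\E W\le1$. So if $\mu_q\to\infty$, then $\tau_j\to0$, and \eqref{curv} and \eqref{pos} hold. By Lemma~\ref{l:bins}, $\E Q_k\sim\exp(\frac12|t(k)|^2)$ whenever $t(k)$ is bounded. Theorem~\ref{t:log} gives the CLT.

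For the converse, let $\theta^*=e_q$ if $q\in J$. Otherwise $J=\{1,\dots,q-1\}$, and we let $\theta_j^*=j$ for $j\in J$. Taking $(\alpha,\eta)=(0,0)$ or $(0,-1)$ in \eqref{ls}, respectively, gives $(\theta^*)'\Sigma\theta^*=O(\mu_q)$. If $\mu_q$ is bounded along a subsequence, then the standardised version of the integer $\theta^*\cdot X$ lies in a lattice whose spacing is bounded below. It cannot be asymptotically normal.
\end{proof}

\subsection{Remarks on the example}
The sets $J=\{1,2\}$ and $J=\{1,2,3\}$, with $\la\to\infty$, are treated in Sections~4.1 and~4.3 of \cite{HW} for $\la=o(N^{1/7})$ and $\la=o(N^{1/10})$. Their correlation matrices tend to singular limits, so the hypothesis \eqref{partial} of the theorem applied there is not satisfied. Theorem~\ref{t:bins} confirms asymptotic normality in those ranges and extends it to $\la=o(N^{1/3})$ and $\la=o(N^{1/4})$.

The smaller exponents have an exact meaning. For $J=\{1,\dots,q-1\}$, the vector $\theta^*$ shows that $\tau_1\asymp\mu_q^{-1/2}$. So \eqref{cube} is equivalent to $\la=o(N^{1/(3q-2)})$, which gives $1/7$ and $1/10$ for $q=3$ and $q=4$. By Theorem~\ref{t:quad}(ii), in the rest of the range $\la=o(N^{1/q})$ the quadratic formula \eqref{fac} cannot hold for all orders with $u'\Sigma u\le c^2$. The formula in Theorem~\ref{t:log} holds throughout, because $[\mu]_k$ and the logarithm in $t(k)$ absorb the higher terms.

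In this model the degeneracy comes from the identity $\sum jX_j=D$. One could also approach Theorem~\ref{t:bins} by eliminating $X_1$ and working with the non-degenerate counts of \cite[Section~4.2]{HW}. The theorems above apply directly, and do not require such an identity to be known.

\end{document}
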